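\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{mathpazo}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Three-component covers]{A short proof of the three-component cover theorem for 2-coloured random bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Liu and Yang proved that for \(p\gg\sqrt{\log n/n}\), with high probability,
three monochromatic components suffice to cover \(G(n,n,p)\) however its edges
are coloured red and blue. This confirmed a conjecture of Fern\'andez,
Pavez-Sign\'e and Stein. We give a short proof, valid for all
\(p\ge 9\sqrt{\log n/n}\). It uses K\H{o}nig's theorem to label the vertices by
the cells of a \(4\times4\) grid, and then examines a single vertex of low
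degree in a small exceptional set.
\end{abstract}

\maketitle

\section{Introduction}

A basic problem of Ramsey theory is to cover the vertices of an edge-coloured
graph by few monochromatic components. For complete graphs this is the subject
of a well-known case of Ryser's conjecture, and for complete bipartite graphs
it is the subject of a conjecture of Gy\'arf\'as and Lehel.

The study of random host graphs began with Bal and DeBiasio \cite{BD}. For two
colours, Kohayakawa, Mota and Schacht \cite{KMS} showed that
\(\sqrt{\log n/n}\) is the threshold above which every colouring of \(G(n,p)\)
allows a partition of the vertices into two monochromatic trees.

Fern\'andez, Pavez-Sign\'e and Stein \cite{FPS} turned to the random bipartite
graph \(G(n,n,p)\) and conjectured that the same function is the threshold for
covers by three monochromatic components. They showed that three components
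need not suffice when \(p\le c\sqrt{\log n/n}\) for a small constant \(c>0\),
and that three disjoint monochromatic trees cover all but \(O(1/p)\) vertices
when \(p\gg\sqrt{\log n/n}\).

Liu and Yang \cite{LY} settled the conjecture by covering every vertex when
\(p\gg\sqrt{\log n/n}\). They build up to four large components, and treat the
remaining vertices by a nested case analysis that repeatedly applies an
expansion lemma for unions of common neighbourhoods. The purpose of this note
is to give a short proof of their theorem. It yields an explicit constant,
which we have not optimised.

\begin{theorem}\label{thm:main}
Suppose that \(p=p(n)\ge 9\sqrt{\log n/n}\). With high probability,
\(G\sim G(n,n,p)\) has the following property: for each red--blue colouring of
its edges, there are at most three monochromatic components whose union
contains \(V(G)\).
\end{theorem}

The proof has two parts. The first turns a colouring with no such cover into a
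labelling of the vertices by the cells of a \(4\times4\) grid, in which the
labels of adjacent vertices share a row or a column. This reduction is not new.
Encoding component covers as vertex covers of an auxiliary hypergraph goes back
to Gy\'arf\'as \cite{Gy}, and was applied to random graphs by Buci\'c,
Kor\'andi and Sudakov \cite{BKS}. Merging all but boundedly many components,
and then using the edges between large sets of equally labelled vertices, is
the method of Brada\v{c} and Buci\'c \cite[Section~3]{BB}. Step~2 below is a
version for labels of the observation that if two components cover one part of
\(G\), then three cover \(G\). That observation appears in Case~(1.1) of
\cite{LY} and in the work of Bispo, Kontogeorgiou, Lage, Mota and Skarmeta
\cite{BKLMS} on dense bipartite graphs.

The second part is our contribution. Two frequent labels from each part of
\(G\) define a small exceptional set \(Z\). Small sets are sparse, so some
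\(z\in Z\) has fewer neighbours in \(Z\) than any two vertices of a part have
in common. The neighbours of \(z\) outside \(Z\) therefore dominate a whole
part of \(G\). They also all carry the same label, and this gives a
contradiction. This one choice of \(z\) replaces the expansion lemma and the
case analysis of \cite{LY}, and no large component has to be constructed.

Section~2 contains an observation about the grid and three standard properties
of \(G(n,n,p)\). Theorem~\ref{thm:main} is proved in Section~3.

\section{Preliminaries}

Logarithms are natural, and \([4]=\{1,2,3,4\}\). We quote only two results.
K\H{o}nig's theorem \cite{Ko} states that in a finite bipartite multigraph, a
largest matching and a smallest vertex cover have the same size. Chernoff's
bound \cite[Theorem~2.1]{JLR} states that a binomial random variable with mean
\(\mu\) is at most \(\mu/2\) with probability at most \(e^{-\mu/8}\).

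A \emph{label} is an element of the grid \([4]^2\), and a \emph{line} is a row
or a column of this grid. Two labels \(\alpha,\beta\) are \emph{aligned},
written \(\alpha\sim\beta\), if they agree in at least one coordinate. In
particular, \(\alpha\sim\alpha\).

\begin{lemma}[Aligned labels]\label{lem:grid}
Let \(\alpha\ne\alpha'\) and \(\beta\ne\beta'\) be labels such that each of
\(\alpha,\alpha'\) is aligned with each of \(\beta,\beta'\). Let \(\zeta\) be a
label with \(\zeta\not\sim\beta\) or \(\zeta\not\sim\beta'\). Then at most one
label is aligned with all three of \(\alpha,\alpha',\zeta\).
\end{lemma}

\begin{proof}
Let \(T\) be the set of labels aligned with both \(\alpha\) and \(\alpha'\), so
that \(\beta,\beta'\in T\). If \(\alpha\not\sim\alpha'\), then \(T\) consists
of the other two corners of the rectangle spanned by \(\alpha\) and
\(\alpha'\). Thus \(T=\{\beta,\beta'\}\), and \(\zeta\) is aligned with at most
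one element of \(T\). If \(\alpha\sim\alpha'\), then \(T\) is the line through
\(\alpha\) and \(\alpha'\). This line contains \(\beta\) and \(\beta'\), so it
does not contain \(\zeta\). A label outside a line is aligned with exactly one
label on it.
\end{proof}

\begin{lemma}[Properties of the random graph]\label{lem:random}
Let \(p\ge9\sqrt{\log n/n}\), and put \(s:=pn/32\) and \(d:=p^2n/2\). With high
probability, the graph \(G\sim G(n,n,p)\), with parts \(A\) and \(B\), has the
following properties.
\begin{enumerate}
\item[(P1)] Every vertex has degree at least \(16s\), and
\(|N(u)\cap N(v)|\ge d\) whenever \(u\) and \(v\) lie in the same part
(possibly \(u=v\)).
\item[(P2)] Any two sets \(X\subseteq A\) and \(Y\subseteq B\) with
\(|X|,|Y|\ge s\) are joined by an edge.
\item[(P3)] Every non-empty set \(Z\subseteq V(G)\) with \(|Z|\le4s\) contains
a vertex with fewer than \(d\) neighbours in \(Z\).
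\end{enumerate}
\end{lemma}

\begin{proof}
We use \(p^2n\ge81\log n\) throughout.

(P1) A degree is binomial with mean \(pn\ge p^2n\), and the number of common
neighbours of two distinct vertices of a part is binomial with mean \(p^2n\).
By Chernoff's bound, the probability that one of these variables is below half
its mean is at most \(2n^2e^{-p^2n/8}=o(1)\). The case \(u=v\) follows from
\(16s=pn/2\ge d\).

(P2) It is enough to consider sets of size \(t:=\lceil s\rceil\). Since
\(pt\ge p^2n/32\ge\frac52\log n\), the probability of failure is at most
\[
\binom nt^2(1-p)^{t^2}\le\bigl(n^2e^{-pt}\bigr)^t\le n^{-1/2}.
\]

(P3) Fix a set \(Z\) of size \(k\), where \(1\le k\le4s=pn/8\). If \(Z\)
violates (P3), then at least \(m:=\lceil kd/2\rceil\) of its at most \(k^2/4\)
possible edges are present. This has probability at most
\[
\binom{\lfloor k^2/4\rfloor}{m}p^m
\le\Bigl(\frac{ek^2p}{4m}\Bigr)^m
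\le\Bigl(\frac{ek}{pn}\Bigr)^m
\le\Bigl(\frac e8\Bigr)^m
\le e^{-kd/2},
\]
because \(e^2<8\). Summing over all \(Z\) gives at most
\(\sum_{k\ge1}(2ne^{-d/2})^k=o(1)\).
\end{proof}

\section{Proof of the Theorem}

A vertex with no red edge counts as a red component on its own, and likewise
for blue. Thus each vertex lies in exactly one component of each colour. This
convention does not affect the theorem: by (P1), a one-vertex component can be
replaced by the component of the other colour through that vertex, which
contains an edge.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:random}, we may fix a graph \(G\) with parts \(A\) and \(B\)
that satisfies (P1)--(P3). Suppose that, in some red--blue colouring of \(G\),
at least four monochromatic components are needed to cover \(V(G)\).

\medskip\noindent
\textbf{Step 1: Labelling the vertices.}
Form a bipartite multigraph whose vertices are the red components and the blue
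components, with one edge for each \(v\in V(G)\), joining the two components
that contain \(v\). Its vertex covers are exactly the covers of \(V(G)\) by
monochromatic components, so by K\H{o}nig's theorem it has a matching of size
four. That is, there are vertices \(v_1,v_2,v_3,v_4\) of \(G\), no two of which
lie in a common monochromatic component.

For \(i\in[4]\), give the number \(i\) to both components containing \(v_i\).
Give the number \(1\) to every other component. Define the label
\(\ell(v)\in[4]^2\) of a vertex \(v\) to be the number of its red component
followed by the number of its blue component. Then \(\ell(v_i)=(i,i)\). Since
the ends of an edge lie in a common monochromatic component,
\begin{equation}\label{eq:edge}
\ell(u)\sim\ell(v)\qquad\text{for every edge \(uv\) of \(G\).}
\end{equation}

\medskip\noindent
\textbf{Step 2: For every label \(\gamma\), each part contains a vertex \(v\)
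with \(\ell(v)\not\sim\gamma\).}
Choose distinct \(i,j\in[4]\), neither of which is a coordinate of \(\gamma\).
Then none of \((i,i)\), \((j,j)\), \((i,j)\), \((j,i)\) is aligned with
\(\gamma\). If \(v_i\) and \(v_j\) lie in different parts, they are the
required vertices. Otherwise, by (P1), they have a common neighbour \(w\) in
the other part. By \eqref{eq:edge}, the label of \(w\) is \((i,j)\) or
\((j,i)\), so we can take \(v_i\) and \(w\).

\medskip\noindent
\textbf{Step 3: A small exceptional set.}
Call a label \emph{frequent in \(A\)} if at least \(s\) vertices of \(A\) carry
it, and similarly for \(B\). There are \(16\) labels, so by (P1) every vertex
of \(B\) has at least \(s\) neighbours with the same label. By \eqref{eq:edge},
the label of every vertex of \(B\) is therefore aligned with some label that is
frequent in \(A\). By Step~2, no single label can do this for all of \(B\).
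Hence there are two distinct labels \(\alpha,\alpha'\) that are frequent in
\(A\). Symmetrically, there are two distinct labels \(\beta,\beta'\) that are
frequent in \(B\).

By (P2) and \eqref{eq:edge}, if a label is frequent in one part, then fewer
than \(s\) vertices of the other part have labels not aligned with it. This has
two consequences. First, each of \(\alpha,\alpha'\) is aligned with each of
\(\beta,\beta'\). Second, the set
\[
Z:=\{a\in A:\ \ell(a)\not\sim\beta\ \text{ or }\ \ell(a)\not\sim\beta'\}
\ \cup\
\{b\in B:\ \ell(b)\not\sim\alpha\ \text{ or }\ \ell(b)\not\sim\alpha'\}
\]
has fewer than \(4s\) vertices. By Step~2, \(Z\) is non-empty.

\medskip\noindent
\textbf{Step 4: A vertex of low degree in \(Z\).}
By (P3), some \(z\in Z\) has fewer than \(d\) neighbours in \(Z\). By symmetry,
we may assume that \(z\in A\), so \(\ell(z)\not\sim\beta\) or
\(\ell(z)\not\sim\beta'\). Put
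\[
D:=N(z)\setminus Z.
\]
By (P1), each \(a\in A\) has at least \(d\) neighbours in \(N(z)\), and fewer
than \(d\) of them lie in \(Z\). So every vertex of \(A\) has a neighbour in
\(D\).

The label of a vertex of \(D\) is aligned with \(\alpha\) and \(\alpha'\) by
the definition of \(Z\), and with \(\ell(z)\) by \eqref{eq:edge}.
Lemma~\ref{lem:grid}, with \(\zeta=\ell(z)\), shows that all vertices of \(D\)
have the same label \(\gamma\). By \eqref{eq:edge}, it follows that
\(\ell(a)\sim\gamma\) for every \(a\in A\). This contradicts Step~2.
\end{proof}

\end{document}
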